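\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Global dynamics below, at and above the threshold for the nonlinear Schr\"odinger equation on a star graph with any nonnegative vertex condition}
\author{Claude}
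\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing $L^2$-supercritical nonlinear Schr\"odinger equation on a star graph with an arbitrary nonnegative self-adjoint vertex condition. Below the least action, every finite energy solution scatters or blows up in finite time. At the least action, the only further possibility is exponential convergence to a ground state. Slightly above it, the solutions fall into nine nonempty classes. We assume neither finite variance nor the existence or nondegeneracy of ground states. For the Kirchhoff and repulsive delta conditions, we also prove that a global non-scattering solution in this range stays near a soliton which escapes to infinity along one edge. The main tool is a two-sided virial inequality with a bounded weight adapted to the solution.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

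Let $\mathcal G$ be the star graph with $N\ge1$ infinite edges. We regard functions on $\mathcal G$ as maps $[0,\infty)\to\C^N$ and consider
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu-Hu+\cN(u)=0,\qquad \cN(u):=(|u_k|^{p-1}u_k)_{k=1}^N,\qquad p>5 .
\end{equation}
The vertex condition is given by a subspace $Y\subset\C^N$ and a Hermitian operator $\Lambda\ge0$ on $Y$:
\[
Hf:=-f'',\qquad \mathcal D(H):=\{f\in H^2: f(0)\in Y,\ f'(0)-\Lambda f(0)\perp Y\}.
\]
Every nonnegative self-adjoint realization of $-\partial_x^2$ on $\mathcal G$ has this form (see \cite[Section 1.4]{BK}). The Kirchhoff condition ($\gamma=0$) and the repulsive delta condition ($\gamma>0$) correspond to
\begin{equation}\label{delta}
Y=\C(1,\dots,1),\qquad \Lambda=\gamma .
\end{equation}

To include symmetric solutions, we let all functions take values in a subspace $V\ne\{0\}$ with $Y\subset V\subset\C^N$. We assume that $V$ is the set of vectors fixed by some group of transformations which permute the coordinates and rotate their phases. The main case is $V=\C^N$, and $V=\C(1,\dots,1)$ gives the radial solutions. The energy space is
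\[
X:=\{f\in H^1((0,\infty);V):f(0)\in Y\},\qquad
\|f\|_X^2:=\|f'\|_2^2+\|f\|_2^2+B(f),
\]
where $B(f):=\langle\Lambda f(0),f(0)\rangle$. We set $M(f):=\|f\|_2^2$ and $P(f):=\sum_k\|f_k\|_{p+1}^{p+1}$. For $\omega>0$, the action, the virial functional and the threshold are
\begin{align*}
S_\omega(f)&:=\tfrac12\big(\|f'\|_2^2+B(f)+\omega M(f)\big)-\tfrac1{p+1}P(f),\\
K(f)&:=2\|f'\|_2^2+B(f)-\tfrac{p-1}{p+1}P(f),\\
\n_\omega&:=\inf\{S_\omega(f):f\in X\setminus\{0\},\ K(f)=0\}.
\end{align*}
Each $u_0\in X$ generates a unique maximal solution $u\in C((T_{\min},T_{\max});X)$, which conserves $M$ and $S_\omega$ (see Section \ref{sec:lwp}).

Let $Q$ be the positive even $H^1(\R)$ solution of $-Q''+Q=Q^p$. For \eqref{delta} with $N\geq3$ and $V=\C^N$, the number $\n_\omega$ is the action of the soliton of frequency $\omega$ on the line, and it is not attained \cite{ACFN,HIIS}. In this setting Hamano, Ikeda, Inui and Shimizu \cite[Theorem 1.4]{HIIS} treated the data with $S_\omega(u_0)<\n_\omega$. They proved scattering if $K(u_0)\geq0$. If $K(u_0)<0$, they proved that the solution is unbounded in $H^1$, and that its lifespan is finite provided $xu_0\in L^2$.

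This leaves open whether the norm can diverge in infinite time (grow-up), what happens at and above $\n_\omega$, and what happens for other vertex conditions. We address these three questions together.

\subsection{Main Results}

\begin{definition}
A solution \emph{scatters} in positive time if $T_{\max}=\infty$ and $e^{itH}u(t)$ converges in $X$ as $t\to\infty$. It \emph{blows up} in positive time if $T_{\max}<\infty$. Negative time is treated likewise. A \emph{ground state} is a function $\phi\in X$ with $S_\omega'(\phi)=0$ and $S_\omega(\phi)=\n_\omega$.
\end{definition}

In the first two theorems, $N$, $V$, $Y$ and $\Lambda\geq0$ are arbitrary.

\begin{theorem}[Up to the threshold]\label{thm:A}
Let $\omega>0$ and $S_\omega(u_0)\le\n_\omega$, where $u_0\in X$ is neither zero nor a ground state. Then $K(u_0)\neq0$, and the following hold with the exception described below.
\begin{itemize}
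\item (Scattering) If $K(u_0)>0$, then $u$ scatters in both time directions.
\item (Blow-up) If $K(u_0)<0$, then $u$ blows up in both time directions.
\end{itemize}
The exception requires $S_\omega(u_0)=\n_\omega$ and occurs in at most one time direction. In that direction $u$ is global, and $\|u(t)-e^{i\omega t}\phi\|_X\to0$ exponentially for some ground state $\phi$.
\end{theorem}

Scaling reduces any $\omega$ to $1$ and replaces $\Lambda$ by $\omega^{-1/2}\Lambda$. Our constants do not depend on $\Lambda$, so we take $\omega=1$ from now on and write
\[
S:=S_1,\quad \n:=\n_1,\quad P_*:=\tfrac{2(p+1)}{p-1}\n,\quad \E:=S-\n,\quad D:=P-P_* .
\]

\begin{theorem}[Above the threshold]\label{thm:B}
There are $\eps_0,C>0$, depending only on $p$ and $N$, with the following property. Let $0<\eps\le\eps_0$ and $S(u_0)\le\n+\eps$. Then, in each time direction, exactly one of the following occurs:
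\begin{itemize}
\item $u$ scatters;
\item $u$ blows up;
\item $u$ is \emph{trapped}: it is global in that direction and, for all large $|t|$ in that direction,
\begin{equation}\label{trap}
|D(u(t))|+\|S'(u(t))\|_{X^*}\le C\sqrt\eps .
\end{equation}
\end{itemize}
If $u$ is trapped in both directions, then \eqref{trap} holds for all $t\in\R$. For each $\eps$, all nine combinations of past and future behavior occur.
\end{theorem}

In particular, $\n$ is the optimal level for the dichotomy, whatever the vertex condition. In the setting of \cite{HIIS} we can describe the trapped solutions further. Let $e_1,\dots,e_N$ be the standard basis of $\C^N$.

\begin{theorem}[Kirchhoff and repulsive delta conditions]\label{thm:C}
Let $N\geq3$ and $V=\C^N$, and assume \eqref{delta} with $\gamma\ge0$.
\begin{enumerate}
\item[(i)] There is no ground state. Hence every solution with $S(u_0)\le\n$ scatters in both directions if $K(u_0)\ge0$, and blows up in both directions if $K(u_0)<0$.
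\item[(ii)] For each small $\delta>0$ there is $\eps=\eps(\delta,p,N)\in(0,\eps_0]$ with the following property. If $S(u_0)\le\n+\eps$ and $u$ is trapped in positive time, then there are an edge $k$ and real functions $\vartheta,y$ such that
\[
\|u(t)-e^{i\vartheta(t)}Q(\cdot-y(t))e_k\|_{H^1}<\delta\quad\text{for large }t,\qquad \lim_{t\to\infty}y(t)=\infty .
\]
The same is true in negative time.
\item[(iii)] If such a solution is trapped in both directions, then the two edges coincide. Thus, when trapping is distinguished by its edge, exactly $5N+4$ of the $(N+2)^2$ combinations of past and future behavior occur.
\end{enumerate}
\end{theorem}

Part (i) removes grow-up from \cite[Theorem 1.4]{HIIS} and adds the endpoint. Theorems \ref{thm:A} and \ref{thm:B} with $V=\C(1,\dots,1)$ extend the radial result \cite[Theorem 1.7]{HIIS} to its own, higher, threshold and beyond. We do not prove asymptotic stability of the escaping soliton, and we do not determine the largest possible $\eps_0$.

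We now compare with earlier work. On Euclidean space, threshold solutions were classified by Duyckaerts and Roudenko \cite{DR} and by Campos, Farah and Roudenko \cite{CFR}. For a repulsive delta potential on the line, Ardila and Inui \cite{AI} proved threshold scattering, and Gustafson and Inui \cite{GuI} studied even threshold solutions. The nine classes and the one-pass theorem originate in the work of Nakanishi and Schlag; see \cite{NS} for the radial cubic equation in $\R^3$. These works use the spectral properties of the linearization at a ground state. Criteria above the threshold for data of finite variance are given in \cite{Ham}, and non-scattering solutions just above the threshold with a repulsive potential are constructed in \cite{BLM}. For the confinement of slow stable solitons to an edge of a graph, see \cite{CN}. Finally, Yang \cite{Yang} recently excluded grow-up below the ground state for the cubic equation in $\R^3$. Liu and Yang \cite{LY} extended this to $\R^d$, $d\geq2$, for critical Sobolev index in $(0,1/2]$.

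\subsection{Idea of proof and our contribution}

We use a virial functional $\Phi$ whose weight is bounded, is the same on all edges, and depends on the total density $\sum_k|u_k|^2$. Its building blocks are due to Yang \cite{Yang} (see also \cite{LY}): the slope-constrained projections of the cumulative mass, their description by a maximal function, and the sign of the term containing their time derivative. In those papers the projections are averaged logarithmically, which gives an upper bound for $\Phi'$.

We average uniformly in the reciprocal of the density level. A nesting property of the contact intervals then gives an exact two-sided bound for the derivative term (Lemma \ref{lem:key}). As a result, $\Phi'$ is also bounded from below, and the same functional proves scattering without concentration compactness. For small densities it reduces to the interaction Morawetz functional of \cite{CGT,PV}.

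Near the threshold we avoid modulation and spectral theory. All the estimates there come from one nonnegative functional, $\E+CD^2$, which we evaluate on deformations of the solution, in the spirit of Banica's discriminant argument \cite{Ban}. This is why ground states may be degenerate or absent.

For the escape of the soliton, we prove that the derivatives at the vertex are square integrable in time, and then apply a Carleman estimate. The momentum balance used for this also underlies the drift results of \cite{KPG}.

\subsection{Remarks and organization of the paper}

Constants depend only on $p$ and $N$ unless stated otherwise. We write $c_p:=2(p-1)/(p+1)$, $\langle x\rangle:=(1+x^2)^{1/2}$, and, for $f\in X$,
\[
\rho:=|f|^2=\sum_k|f_k|^2,\qquad j:=2\im\sum_k\overline{f_k}f_k' .
\]
We put $j^2/\rho:=0$ where $\rho=0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
4\big((\sqrt\rho)'\big)^2+j^2/\rho\le4|f'|^2 .
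\end{equation}
Since $\bar u(-t)$ solves \eqref{NLS} with conjugated $V,Y,\Lambda$, we usually treat positive time only.

Section 2 contains the variational estimates and Section 3 the basic facts on the flow. In Section 4 we prove the virial inequality. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section 5, and Theorem \ref{thm:C} in Section 6.

\section{Variational argument}

\subsection{The Sobolev inequality}

For $f\in X\setminus\{0\}$ and $\lambda>0$, let $f_{[\lambda]}(x):=\lambda^{1/4}f(\lambda^{1/2}x)$. With $q:=(p-1)/4>1$,
\begin{equation}\label{scal}
S(f_{[\lambda]})=\tfrac12\big(M(f)+\lambda\|f'\|_2^2+\lambda^{1/2}B(f)\big)-\tfrac{\lambda^q}{p+1}P(f).
\end{equation}
This is concave in $\lambda$, and its derivative at $\lambda=1$ is $K(f)/4$.

\begin{lemma}\label{lem:sob}
We have $\n=\inf_{f\neq0}\max_{t>0}S(tf)$. Equivalently,
\begin{equation}\label{sob}
\|f\|_X^2\ge P_*^{\frac{p-1}{p+1}}P(f)^{\frac2{p+1}}\qquad(f\in X)
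\end{equation}
with the best constant. Moreover $P_*\sim1$, and $\E\ge-C_1D^2$ on $X$ for some $C_1>0$.
\end{lemma}

\begin{proof}
Each ray $\{tf:t>0\}$ contains a zero of $K$, so $\n$ is at most the stated infimum. Conversely, let $K(f)=0$ with $f\ne0$. Choose $\lambda$ such that $g=f_{[\lambda]}$ satisfies $\|g\|_X^2=P(g)$. By concavity, $S(f)\ge S(g)=\max_tS(tg)$. Computing the maximum in $t$ gives \eqref{sob}.

The Sobolev embedding bounds $P_*$ from below, and a test function supported away from the vertex bounds it from above. Finally,
\[
S\ge\tfrac12P_*^{\frac{p-1}{p+1}}P^{\frac2{p+1}}-\tfrac1{p+1}P .
\]
The right side is continuous in $P\geq0$, is smooth near its maximum point $P_*$, where it equals $\n$, and grows linearly in modulus. Hence it is at least $\n-C_1D^2$.
\end{proof}

We define
\begin{equation}\label{G}
G:=\E+2C_1D^2\ge C_1D^2\ge0 .
\end{equation}
Note that $G\lesssim D^2$ when $\E\le D^2$. Since $\|f\|_X^2=2S+\frac2{p+1}P$, we also have
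\begin{equation}\label{bdd}
\|f\|_X^2\lesssim1+P(f)\qquad\text{if }\E(f)\le1 .
\end{equation}

\subsection{Estimates near the threshold}

\begin{lemma}\label{lem:K}
Let $f\in X\setminus\{0\}$ and $\lambda:=(P_*/P(f))^{1/q}$. Then
\[
(\lambda-1)K(f)\ge c\,\frac{D(f)^2}{1+P(f)}-4\E(f).
\]
\end{lemma}

\begin{proof}
Since $D(f_{[\lambda]})=0$, Lemma \ref{lem:sob} and \eqref{scal} give
\[
\n\le S(f_{[\lambda]})\le S(f)+\tfrac{\lambda-1}4K(f)-\tfrac1{p+1}P\big(\lambda^q-1-q(\lambda-1)\big).
\]
As a function of $P$, the quantity $P(\lambda^q-1-q(\lambda-1))$ is positive except for a nondegenerate double zero at $P_*$. It tends to $P_*$ as $P\to0$, and is asymptotic to $(q-1)P$ as $P\to\infty$. So it is at least $cD^2/(1+P)$.
\end{proof}

For $0<\ell\le1$ we remove the small values and the common phase of $f$ by setting
\[
f^\ell:=e^{-i\varphi}\big(1-\ell/|f|\big)_+f\in X,\qquad \varphi(x):=\int_0^x\one_{\{|f|>\ell\}}\frac j{2\rho}.
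\]

\begin{lemma}\label{lem:near}
Let $\E(f)\le1$ and $D(f)\le1$. Then $\|S'(f)\|_{X^*}+\|G'(f)\|_{X^*}\lesssim\sqrt{G(f)}$. Moreover,
\begin{gather}
|(f^\ell)'|^2\le\one_{\{|f|>\ell\}}\Big(|f'|^2-\frac{j^2}{4\rho}\Big),\qquad B(f^\ell)\le\one_{\{|f(0)|>\ell\}}B(f),\label{tr1}\\
0\le P(f)-P(f^\ell)\le C\ell,\qquad \E(f^\ell)\le\E(f)+C\ell,\label{tr2}\\
\int\frac{j^2}\rho\le8G(f),\qquad\int_{\{|f|\le\ell\}}|f'|^2+\one_{\{|f(0)|\le\ell\}}B(f)\le2G(f)+C\ell.\label{tr3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{bdd}, $\|f\|_X+G(f)\lesssim1$. For $\|h\|_X\le1$ we have
\[
0\le G(f+h)\le G(f)+\langle G'(f),h\rangle+C\|h\|_X^2 .
\]
Optimizing in $h$ bounds $G'(f)$, and hence $S'=G'-4C_1DD'$.

On $\{|f|>\ell\}$ we have $|(e^{-i\varphi}f)'|^2=|f'|^2-j^2/(4\rho)$. The map $z\mapsto(1-\ell/|z|)_+z$ is $1$-Lipschitz, so \eqref{tr1} holds. Together with $0\le|f_k|-|f_k^\ell|\le\ell$, this gives \eqref{tr2} and
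\[
0\le G(f^\ell)\le G(f)+C\ell-\frac12\int_{\{|f|\le\ell\}}|f'|^2-\frac18\int_{\{|f|>\ell\}}\frac{j^2}\rho-\frac12\one_{\{|f(0)|\le\ell\}}B(f).
\]
This proves the second bound in \eqref{tr3}. The first follows by letting $\ell\to0$.
\end{proof}

\section{Preliminaries on the flow}

\subsection{Local theory and the virial identity}\label{sec:lwp}

The operator $H$ is self-adjoint on $L^2((0,\infty);V)$, with form domain $X\subset L^\infty$. Replace $|u_k|^{p-1}$ in \eqref{NLS} by $\min\{|u_k|,R\}^{p-1}$. The nonlinearity is then Lipschitz on $L^2$, so \cite[Theorem 3.3.1]{Caz} gives a unique solution in $C(\R;X)\cap C^1(\R;X^*)$ with conserved mass and energy. This solution lies in $C(\R;\mathcal D(H))\cap C^1(\R;L^2)$ if $u_0\in\mathcal D(H)$; we then call it \emph{regular}. It depends continuously on the data in $L^2$, and hence in $X$ by conservation of energy.

Taking $R$ large, we obtain the same properties for \eqref{NLS} on compact subintervals of the lifespan. We also see that $T_{\max}=\infty$ if $u$ stays bounded in $X$. In particular, every solution is a locally uniform limit in $X$ of regular solutions.

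Let $a(0)=0$ and $\theta:=a'$, with $a,\theta\in L^\infty$ and $\theta'\in L^2$. For a regular solution, put $\rho_k:=|u_k|^2$ and $j_k:=2\im\overline{u_k}u_k'$. Integration by parts gives
\begin{align}
\frac d{dt}\int aj_k&=2\im\int\overline{\partial_tu_k}\,(2au_k'+\theta u_k)\notag\\
&=\int\theta\big(4|u_k'|^2-c_p|u_k|^{p+1}\big)+\int\theta'\rho_k'+\theta(0)\rho_k'(0).\label{virk}
\end{align}
The vertex condition implies $j(0)=0$ and $\rho'(0)=2B(u)$. Therefore
\begin{equation}\label{vir}
\partial_t\int_0^x\rho=-j,\qquad\frac d{dt}\int aj=\cV[\theta](u),
\end{equation}
where
\[
\cV[\theta](f):=\int\theta\Big(4|f'|^2-c_p\sum_k|f_k|^{p+1}\Big)+\int\theta'\rho'+2\theta(0)B(f).
\]
By approximation, \eqref{vir} holds for all solutions. Note that $\cV[1]=2K$.

\subsection{A scattering criterion}

Diagonalize $\Lambda$ and complete its eigenvectors to an orthonormal basis of $V$. Then $H$ becomes a direct sum of half-line Laplacians, with nonnegative Robin conditions on $Y$ and Dirichlet conditions on $V\cap Y^\perp$. It has no eigenvalues, and by \cite{GI},
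\[
\|e^{-itH}f\|_\infty\lesssim|t|^{-1/2}\|f\|_1,\qquad\|e^{-itH}f\|_{L^4_tL^\infty_x}\lesssim\|f\|_2 .
\]
In particular, $P(u(t))\to0$ for a scattering solution. In this subsection constants may depend on $H$ and $u$.

\begin{lemma}\label{lem:scat}
If $u$ is bounded in $X$ on $[0,\infty)$ and $\int_0^\infty\|u\|_\infty^6\,dt<\infty$, then $u$ scatters in positive time.
\end{lemma}

\begin{proof}
Let $r:=\min\{p-1,6\}>4$ and $Z:=\|u\|_{L^4([t_1,t_2];L^\infty)}$. The Strichartz and H\"older inequalities give
\[
Z\lesssim1+\int_{t_1}^{t_2}\|u\|_\infty^r\,dt\lesssim1+Z^{2(6-r)}\Big(\int_{t_1}^\infty\|u\|_\infty^6\,dt\Big)^{(r-4)/2}.
\]
For large $t_1$, a continuity argument bounds $Z$ uniformly in $t_2$. Hence $F:=\cN(u)$ belongs to $L^1_tH^1\cap L^\infty_tH^1$.

It remains to see that $\int_0^\infty e^{itH}F\,dt$ converges in $X$. This is immediate for a Robin component, whose form domain is $H^1(0,\infty)$. For a Dirichlet component we take the odd extension and use the free group on $\R$. The derivative of the extension is the sum of an element of $L^1_tL^2_x$ and of $2F(t,0)\delta_0$. Since $F(\cdot,0)\in L^{4/3}$, the dual of the $L^4_tL^\infty_x$ estimate gives the convergence.
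\end{proof}

\subsection{Short time perturbation}

The function $v=e^{-it}u$ solves $i\partial_tv=S'(v)=(H+1)v-\cN(v)$. On bounded subsets of $X$, the maps $\cN$ and $D$ are Lipschitz for the $L^2$ norm, and thus
\begin{equation}\label{ell}
\|f-g\|_X\lesssim\|f-g\|_2+\|S'(f)\|_{X^*}+\|S'(g)\|_{X^*}.
\end{equation}

\begin{lemma}\label{lem:pert}
Let $i\partial_tv=S'(v)$ and $i\partial_tW=S'(W)+h+e(t)$ on an interval containing $0$, where $h\in X^*$ does not depend on $t$. If $v(0)=W(0)$ and $\|v\|_X+\|W\|_X\lesssim1$, then
\[
\|v(t)-W(t)\|_2\le Ce^{C|t|}\big(|t|^{1/2}\|h\|_{X^*}+|t|\,\|e\|_{L^\infty_tL^2_x}\big).
\]
\end{lemma}

\begin{proof}
The contribution of $h$ to the Duhamel formula is $\pm(e^{-it(H+1)}-1)(H+1)^{-1}h$. Its $L^2$ norm is at most $2|t|^{1/2}\|h\|_{X^*}$. Gronwall's inequality completes the proof.
\end{proof}

We abbreviate $D(t):=D(u(t))$. Let $\E(u)\le1$. Taking $W$ constant and using Lemma \ref{lem:near}, we find that, as long as $|D|\le1$ and $|t-t_0|\le1$,
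\begin{equation}\label{short}
\|v(t)-v(t_0)\|_2+|D(t)-D(t_0)|\lesssim|t-t_0|^{1/2}\sqrt{G(u(t_0))}.
\end{equation}
By continuity, there is $t_*>0$ such that, if $\E\le D(t_0)^2\le1/4$, the solution exists for $|t-t_0|\le t_*$ and satisfies there
\begin{equation}\label{slow}
|D(t)-D(t_0)|\le\tfrac12|D(t_0)| .
\end{equation}

\section{A two-sided virial inequality}

\subsection{Construction of the weight}

Let $f\in X\setminus\{0\}$. Extend $\rho$ evenly and $j$ oddly to $\R$, and set $m(x):=\int_0^x\rho$ and $\Theta(x):=\int_0^xm$. Following \cite{Yang,LY}, define
\[
\mu(x):=\sup_{\xi\in\R}A(x,\xi),\qquad A(x,\xi):=\int_0^12(1-\sigma)\rho\big(x+\sigma(\xi-x)\big)\,d\sigma .
\]
By Taylor's formula,
\begin{equation}\label{taylor}
\Theta(\xi)=\Theta(x)+m(x)(\xi-x)+\tfrac12A(x,\xi)(\xi-x)^2 .
\end{equation}
The function $\mu$ is even and positive, tends to $0$ at infinity, and satisfies $\rho\le\mu\le\|\rho\|_\infty$. For fixed $r$, the derivative of $A(x,x+r)$ is bounded by twice the uncentered Hardy--Littlewood maximal function of $\rho'$. Hence $\mu$ is locally absolutely continuous and $\|\mu'\|_2\lesssim\|\rho'\|_2$.

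For $s>0$, let $F_s:=x^2/2-s\Theta$, and let $\check F_s$ be its convex envelope. By \eqref{taylor}, the tangent of $F_s$ at $x$ lies below $F_s$ exactly when $s\mu(x)\le1$. Thus $w_s:=F_s-\check F_s\geq0$ is positive exactly on the bounded open set $\{s\mu>1\}$. On each component $I$ of this set, $\check F_s$ is affine and tangent to $F_s$ at both ends, so that
\begin{equation}\label{comp}
s\int_I\rho=|I| .
\end{equation}
Consequently $a_s:=x-\check F_s'=sm+w_s'$ is odd and Lipschitz, with
\[
\theta_s:=a_s'=\one_{\{s\mu>1\}}+s\rho\,\one_{\{s\mu\le1\}}\in[0,1],\qquad |a_s|\le sM(f).
\]

Now fix $L\ge1$ and set
\[
a:=\frac1L\int_0^La_s\,ds,\qquad\theta:=a',\qquad\beta:=1-\theta,\qquad\tau:=\min\{L,1/\mu\}.
\]
Integration in $s$ gives
\begin{equation}\label{beta}
L\beta=\tau-\tfrac12\rho\tau^2,\qquad\frac\tau{2L}\le\beta\le\frac1{2L\rho}.
\end{equation}
In particular $\|\theta'\|_2\lesssim L\|\rho'\|_2$. Since $\theta_s\ge\min\{1,s\rho\}$, and $\theta=L\rho/2$ when $L\|\rho\|_\infty\le1$, we also have
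\begin{equation}\label{theta}
\tfrac12\min\{1,L\rho\}\le\theta\le\min\{1,L\|\rho\|_\infty\}.
\end{equation}

The next lemma is the reason for this choice of average. All its integrands are even, so it holds on $\R$ and on $(0,\infty)$ alike.

\begin{lemma}\label{lem:key}
With $g:=\sqrt\rho$, we have
\[
0\le\int\theta'\rho'\le4\int\beta(g')^2,\qquad\int(\theta')^2\rho\le20\int\beta(g')^2 .
\]
\end{lemma}

\begin{proof}
Let $z:=1-\rho\tau\in[0,1]$ and $\Omega:=\{z>0\}$. Suppose that $x\in\Omega$ and $\mu(x)>1/L$. Then $\mu(x)>\rho(x)$, so the maximum points of $A(x,\cdot)$ form a nonempty compact set which does not contain $x$. Choose one of them, $x^*$, nearest to $x$, and set $\kappa(x):=1/(x^*-x)$. At the other points of $\Omega$ set $\kappa:=0$.

By \eqref{taylor}, $\partial_xA(x,\xi)=2(A(x,\xi)-\rho(x))/(\xi-x)$. Moreover $\mu\ge A(\cdot,x^*)$ with equality at $x$, and $\tau'=0$ a.e.\ on $\{\mu\le1/L\}$. Therefore
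\begin{equation}\label{logtau}
\tau'/\tau=-2\kappa z\quad\text{a.e.\ on }\Omega .
\end{equation}

\emph{Step 1: the contact intervals are nested.} Suppose $\kappa(x)>0$ and $x_1\in(x,x^*)\cap\Omega$. We claim that $\mu(x_1)>1/L$ and $x_1^*\in[x,x^*]$. For every $y$, the parabola
\[
\pi_y(\xi):=\Theta(y)+m(y)(\xi-y)+\frac{(\xi-y)^2}{2\tau(y)}
\]
lies above $\Theta$ and touches it at $y$. The parabola $\pi_x$ also touches it at $x^*$. Thus $\pi_{x_1}-\pi_x$ is nonnegative at $x$ and $x^*$, and nonpositive at $x_1$. It either vanishes identically, or is strictly convex and positive outside $[x,x^*]$. In both cases $\tau(x_1)\le\tau(x)<L$. In the first case $x$ and $x^*$ both maximize $A(x_1,\cdot)$, so a nearest maximum point lies in $[x,x^*]$. In the second case every maximum point lies there. This proves the claim.

\emph{Step 2: $\kappa$ is nondecreasing on each component $\Omega_0$ of $\Omega$.} Let $x\in\Omega_0$ with $\kappa(x)>0$. We first show that $x^*\notin\Omega_0$. Let $x_1$ maximize $\rho$ on $[x,x^*]$. Since $\mu(x)$ is an average of $\rho$ over this interval and $\rho(x)<\mu(x)$, we have $\rho(x_1)>\mu(x)$. Also $\rho(x^*)\le\mu(x)$, because $\pi_x$ touches $\Theta$ from above at $x^*$. So $x_1\in(x,x^*)$. If $x_1$ were in $\Omega$, Step 1 would give
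\[
1/\tau(x_1)=A(x_1,x_1^*)\le\rho(x_1),
\]
which contradicts $z(x_1)>0$. Hence $x^*\notin\Omega_0$. By reflection, the same conclusion holds when $\kappa(x)<0$.

Now let $x<x_1$ be any two points of $\Omega_0$. If $\kappa(x)>0$, then $x_1<x^*$ and $x_1^*\in[x,x^*]\setminus\Omega_0$. Thus $x_1<x_1^*\le x^*$, and $\kappa(x_1)>\kappa(x)$. If $\kappa(x_1)<0$, the reflected argument gives the same inequality. In the remaining case $\kappa(x)\le0\le\kappa(x_1)$.

\emph{Step 3: integration by parts.} Let $0<\eta<1$. On each component of $\{z>\eta\}$, the function $\kappa$ is bounded and nondecreasing, and it vanishes for large $|x|$. The function $z^3-\eta^3$ vanishes at the finite endpoints. By \eqref{logtau},
\[
\int_{\{z>\eta\}}zz'\frac{\tau'}\tau=-\frac23\int_{\{z>\eta\}}\kappa\,(z^3-\eta^3)'=\frac23\int_{\{z>\eta\}}(z^3-\eta^3)\,d\kappa\ge0 .
\]
Since $\tau'\in L^2$ has compact support, we may let $\eta\to0$. Put
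\[
I_0:=\int z\tau(g')^2,\qquad I_1:=-\int zgg'\tau',\qquad I_2:=\int z\rho\frac{(\tau')^2}\tau .
\]
As $z'=-2gg'\tau-\rho\tau'$, we have proved $I_2\le2I_1$. Together with $I_1^2\le I_0I_2$, this gives $0\le I_1\le2I_0$ and $I_2\le4I_0$.

By \eqref{beta}, $L\theta'=\tau^2gg'-z\tau'$. Hence
\[
0\le L\int\theta'\rho'=2\int\rho\tau^2(g')^2+2I_1\le\int(2\rho\tau^2+4z\tau)(g')^2=4L\int\beta(g')^2 .
\]
Using $\rho\tau\le1$ and $\tau\le L$, we also get
\[
L^2\int(\theta')^2\rho\le2L\int\tau(g')^2+2LI_2\le10L\int\tau(g')^2\le20L^2\int\beta(g')^2.\qedhere
\]
\end{proof}

\subsection{The virial functional along the flow}

Let $u\ne0$ be a solution. Construct $a(t)$ and $\theta(t)$ from $u(t)$, and define
\[
\Phi(t):=\int_0^\infty a(t,x)j(t,x)\,dx .
\]
Since $|a|\le LM$,
\begin{equation}\label{Phi}
|\Phi|\le LM^{3/2}\Big(\int j^2/\rho\Big)^{1/2}\le2LM^{3/2}\|u'\|_2 .
\end{equation}

\begin{proposition}\label{prop:vir}
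The function $\Phi$ is locally Lipschitz, and for a.e.\ $t$,
\begin{equation}\label{dPhi}
\cV[\theta](u)-\int\theta\frac{j^2}\rho\le\Phi'\le\cV[\theta](u).
\end{equation}
Consequently,
\begin{equation}\label{two}
\int\theta\Big(4|u'|^2-\frac{j^2}\rho-c_p\sum_k|u_k|^{p+1}\Big)+2\theta(0)B(u)\le\Phi'\le2K(u)+\frac{M(u)+P(u)}L .
\end{equation}
\end{proposition}

\begin{proof}
We first work on $\R$. Fix $s$ and $t$, and let $\Delta$ denote the increment from $t$ to $t+h$. Since $\theta_s\le1$, with equality where $w_s>0$, we have $\Delta w_s\,\Delta\theta_s\ge0$. Hence
\[
\int(\Delta a_s-s\Delta m)\Delta a_s=\int(\Delta w_s)'\,\Delta a_s\le0 .
\]
By \eqref{vir}, $\Delta m/h\to-j$ in $L^2$. So $\Delta a_s/h$ is bounded in $L^2$, uniformly for $s\le L$. Any weak limit point $b$ as $h\to0$ satisfies $\|b\|_2^2\le-s\int bj$.

The function $\mu$ is continuous in $t$, uniformly in $x$. Thus $\Delta\theta_s=0$ on any given compact subset of $\{s\mu(t)>1\}$ when $h$ is small, and $b$ is constant on each component $I$ of this set. Let $\tilde j$ be obtained from $j$ by replacing it by its mean on each $I$. Then $\int bj=\int b\tilde j$, so $\|b\|_2\le s\|\tilde j\|_2$. By \eqref{comp} and the Cauchy--Schwarz inequality,
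\[
0\le-\int bj\le s\|\tilde j\|_2^2=s\int_{\{s\mu\le1\}}j^2+\sum_I\frac{(\int_Ij)^2}{\int_I\rho}\le\int\theta_s\frac{j^2}\rho .
\]
Average in $s$ and apply Fatou's lemma. All limit points of $h^{-1}\int\Delta a\,j(t+h)$ then lie in $[-\int\theta j^2/\rho,\,0]$. By parity, the same is true for the integrals over $(0,\infty)$. Finally, \eqref{vir} gives
\[
\Delta\Phi=\int_0^\infty\Delta a\;j(t+h)+\int_t^{t+h}\cV[\theta(t)](u(t'))\,dt' .
\]
This proves the Lipschitz property and \eqref{dPhi}.

The lower bound in \eqref{two} follows from $\int\theta'\rho'\geq0$. For the upper bound, Lemma \ref{lem:key}, \eqref{CS} and \eqref{beta} give
\[
\cV[\theta](u)\le2K(u)+c_p\sum_k\int\beta|u_k|^{p+1}\le2K(u)+\frac1L\sum_k\int|u_k|^{p-1},
\]
and $|u_k|^{p-1}\le|u_k|^2+|u_k|^{p+1}$.
\end{proof}

\section{Proof of the classification}

\subsection{Monotonicity}

\begin{proposition}\label{prop:mono}
There are $L,C_0\ge1$ and $\eps_1,d_0,c>0$, with $\eps_1\le1$ and $2d_0\le\min\{1,P_*\}$, such that the following holds. Let $u\neq0$ be a solution with $\E\le\eps_1$. At a.e.\ time at which $D\ne0$ and $D^2\ge C_0\E$,
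\begin{align}
-\sgn(D)\,\Phi'&\ge c|D|&&\text{if }|D|\le d_0,\label{m1}\\
\Phi'&\le-c(1+\|u\|_X^2)&&\text{if }D\ge d_0,\label{m2}\\
\Phi'&\ge c\|u\|_\infty^6&&\text{if }D\le-d_0.\label{m3}
\end{align}
Moreover, $|\Phi|\lesssim\sqrt{G(u)}$ whenever $|D|\le1$.
\end{proposition}

\begin{proof}
Once $L$ is fixed, the last assertion follows from \eqref{Phi}, \eqref{bdd} and \eqref{tr3}.

\emph{Proof of \eqref{m1}.} Let $2|D|\le\min\{1,P_*\}$ and write $f=u(t)$. In Lemma \ref{lem:K}, $\lambda-1$ is comparable to $-D$. So we can fix $C_0$ such that $-\sgn(D)K\ge c|D|$. Since $G\lesssim D^2$, \eqref{dPhi} and \eqref{tr3} give
\begin{equation}\label{nearPhi}
\Phi'=2K-\cV[\beta](f)+O(D^2).
\end{equation}
Here and in the rest of the proof, constants are independent of $L$.

Put $\ell:=L^{-1/4}$ and $\eta:=|D|+L^{-1/8}$. By \eqref{beta}, $\beta\le\ell$ where $|f|>\ell$. Hence \eqref{tr3}, \eqref{beta} and Lemma \ref{lem:key} imply
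\begin{equation}\label{small}
\int\beta\Big(|f'|^2+\sum_k|f_k|^{p+1}\Big)+\int(\beta')^2\rho+\beta(0)B(f)\lesssim\eta^2 .
\end{equation}
For $|\sigma|\le1$, define $f^{(\sigma)}\in X$ by
\[
f^{(\sigma)}\Big(\int_0^xe^{-\sigma\beta}\Big):=e^{\sigma\beta(x)/2}f(x).
\]
A change of variables gives $M(f^{(\sigma)})=M(f)$, $B(f^{(\sigma)})=e^{\sigma\beta(0)}B(f)$, and
\[
\|(f^{(\sigma)})'\|_2^2=\int e^{2\sigma\beta}\Big|f'+\frac\sigma2\beta'f\Big|^2,\qquad P(f^{(\sigma)})=\sum_k\int e^{\frac{p-1}2\sigma\beta}|f_k|^{p+1}.
\]
By \eqref{small},
\[
S(f^{(\sigma)})=S(f)+\tfrac\sigma4\cV[\beta](f)+O(\eta^2\sigma^2),\qquad D(f^{(\sigma)})=D+O(\eta^2|\sigma|).
\]
Therefore
\[
0\le G(f^{(\sigma)})\le CD^2+\tfrac\sigma4\cV[\beta](f)+C\eta^2\sigma^2 .
\]
The choices $\sigma=\pm|D|/\eta$ yield $|\cV[\beta](f)|\lesssim\eta|D|$. In view of \eqref{nearPhi}, we can fix $d_0$ so that \eqref{m1} holds for all large $L$.

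\emph{Proof of \eqref{m2}.} For small $\eps_1$, Lemma \ref{lem:K} gives $K\le-cP$. By \eqref{bdd}, $1+M+\|u\|_X^2\lesssim P$. For large $L$, the claim follows from the upper bound in \eqref{two}.

\emph{Proof of \eqref{m3}.} Here $\|u\|_X\lesssim1$. Set $\rho_*:=\|\rho\|_\infty$ and $\theta_*:=\min\{1,L\rho_*\}$. By \eqref{theta}, $\theta\le\theta_*$ everywhere and $\theta\geq\theta_*/4$ on $U:=\{\rho\ge\rho_*/2\}$. Also
\[
\frac{\rho_*}2\le\int_U|\rho'|\le2M^{1/2}\|(\sqrt\rho)'\|_{L^2(U)} .
\]
Thus \eqref{two} and \eqref{CS} give
\[
\Phi'\ge\theta_*\Big(\frac{\rho_*^2}{16M}-c_pM\rho_*^{\frac{p-1}2}\Big).
\]
Since $p>5$, this is at least $c\rho_*^3$ if $\rho_*\le c_1$, where $c_1$ is a small constant.

If $\rho_*>c_1$, then $P(u)\gtrsim1$. With $\ell=L^{-1/4}$ as above, \eqref{two}, \eqref{tr1} and \eqref{tr2} give $\Phi'\ge2K(u^\ell)-C\ell$. For large $L$ we have $P(u^\ell)\gtrsim1$, $D(u^\ell)\le-d_0$ and $\E(u^\ell)\le\eps_1+C\ell$. If $\eps_1$ is small and $L$ is large, Lemma \ref{lem:K} shows that $K(u^\ell)\gtrsim1$, and so $\Phi'\gtrsim1\gtrsim\rho_*^3$.
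\end{proof}

\subsection{The one-pass theorem}

In this subsection, $u\ne0$ is a solution with $\E\le\eps_1$, and $R>0$ satisfies $R^2\ge C_0\E$.

\begin{lemma}\label{lem:exit}
Suppose $|D|>R$ on $[t_0,T_{\max})$. In positive time, $u$ scatters if $D(t_0)<0$ and blows up if $D(t_0)>0$.
\end{lemma}

\begin{proof}
If $D<-R$, then $u$ is bounded in $X$, so $T_{\max}=\infty$ and $\Phi$ is bounded. By \eqref{m1} and \eqref{m3}, $\Phi'\ge c_R\|u\|_\infty^6$. Hence Lemma \ref{lem:scat} applies.

If $D>R$, then \eqref{m1}, \eqref{m2} and \eqref{Phi} give $\Phi'\le-c_{R,M}(1+\Phi^2)$. Since $\arctan\Phi$ is bounded, $T_{\max}<\infty$.
\end{proof}

\begin{proposition}[One-pass]\label{prop:one}
There are $C_*>2$ and $R_0>0$ with $2C_*R_0\le d_0$ such that, if $R\le R_0$ and $|D(t_1)|,|D(t_2)|\le R$, then $|D|\le C_*R$ on $[t_1,t_2]$.
\end{proposition}

\begin{proof}
Otherwise $|D(t_0)|=C_*R$ at some $t_0\in(t_1,t_2)$. Let $(t_-,t_+)$ be the component of $\{|D|>R\}$ containing $t_0$. By Proposition \ref{prop:mono}, $\Phi$ is monotone on it and $|\Phi(t_\pm)|\le CR$. By \eqref{slow}, we have $R<C_*R/2\le|D|\le d_0$ on $[t_0-t_*,t_0+t_*]$. So \eqref{m1} gives $ct_*C_*R\le2CR$. This is false if we fix $C_*$ large and then set $R_0:=d_0/(2C_*)$.
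\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

We have $\E\le0$. If $D(t_0)=0$, then $G(u(t_0))=0$ and $\E=0$. By Lemma \ref{lem:near}, $u(t_0)$ is then a ground state, and by uniqueness so is $u_0$. This is excluded, so $D$ has a constant sign. By Lemma \ref{lem:K}, $K$ has the opposite sign.

If $\liminf_{t\to T_{\max}}|D|>0$, Lemma \ref{lem:exit} gives scattering or blow-up as claimed. By Lemma \ref{lem:sob}, this is always the case when $\E<0$.

Otherwise $\E=0$, and Proposition \ref{prop:one} with $R\to0$ shows that $D(t)\to0$. In particular $T_{\max}=\infty$ and $\Phi(t)\to0$. By \eqref{m1} and \eqref{slow}, for large $t$,
\[
|D(t)|\lesssim\int_t^\infty|D|\,dt'\lesssim|\Phi(t)|\lesssim|D(t)| .
\]
So the integral decays exponentially, and so do $D(t)$ and $\|S'(u(t))\|_{X^*}$. By \eqref{short} and \eqref{ell}, $e^{-it}u(t)$ converges exponentially in $X$. Its limit is a ground state.

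If this happened in both directions, Proposition \ref{prop:one} would force $D\equiv0$. \qed

\subsection{Proof of Theorem \ref{thm:B}}

Take $\eps_0:=\min\{\eps_1,R_0^2/C_0\}$ and $R:=\sqrt{C_0\eps}$. We may assume $u\neq0$. If $|D|>R$ near $T_{\max}$, then Lemma \ref{lem:exit} applies. Otherwise $|D(t_n)|\le R$ for some $t_n\uparrow T_{\max}$. Then $|D|\le C_*R$ on $[t_1,T_{\max})$, so $T_{\max}=\infty$, and \eqref{trap} follows from Lemma \ref{lem:near}.

Decrease $\eps_0$ so that \eqref{trap} implies $P(u(t))\geq P_*/2$. The three alternatives are then exclusive. If $u$ is trapped in both directions, there are times with $|D|\le R$ tending to both $+\infty$ and $-\infty$, so \eqref{trap} holds on $\R$.

It remains to construct the nine classes. We choose a large $T$ first and a small $r>0$ afterwards. Dependence of constants on $T$ is marked by a subscript.

\emph{Step 1: a solution which grows in both directions.} By Lemma \ref{lem:sob}, there is $\phi\in X$ with $\|\phi\|_X^2=P(\phi)$ and $0\le\E(\phi)\le r^4$. Then $D(\phi)$ and $G(\phi)$ are $O(r^4)$, and $S'(\phi)$ and $G'(\phi)$ are $O(r^2)$ in $X^*$. Let $v$ solve
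\[
i\partial_tv=S'(v),\qquad v(0)=(1+r)\phi,
\]
and put $d(t):=D(v(t))$. We have $-\E(v)\sim r^2$ and $d(0)\sim r$. Hence $d(t)\gtrsim r$ by Lemma \ref{lem:sob}. Lemma \ref{lem:pert} with $W\equiv v(0)$, a continuity argument, Lemma \ref{lem:near} and \eqref{ell} show that
\[
\|v(t)-\phi\|_X\le C_Tr\qquad(|t|\le2T).
\]
By Proposition \ref{prop:one}, $d(t')\lesssim\max\{d(0),d(t)\}\lesssim d(t)$ for $0\le t'\le t\le2T$. Hence \eqref{m1} gives $Td(T)\lesssim\int_T^{2T}d(t)\,dt\lesssim d(2T)$. The same argument applies for negative time, so
\begin{equation}\label{growth}
d(\pm2T)\ge cT\,d(\pm T),\qquad d(0)\lesssim d(\pm T).
\end{equation}

\emph{Step 2: superposition.} For $\alpha=(\alpha_+,\alpha_-)\in[-1,1]^2$, set
\[
c_\pm:=\frac{\alpha_\pm r}{d(\pm T)}=O(1),\qquad w_\pm(t):=c_\pm\big(v(t\pm T)-\phi\big),\qquad W:=\phi+w_++w_- .
\]
Let $\mathfrak q$ be the quadratic form $\frac12G''(\phi)$. If $\|w\|_X=O_T(r)$, then $0\le G(\phi+w)=\mathfrak q(w)+O_T(r^3)$. Since $G(v)\le2C_1d^2$, it follows that $\mathfrak q(w_\pm(0))\le2C_1r^2+O_T(r^3)$. It also follows that $\mathfrak q(w_+(0)-w_-(0))\geq-C_Tr^3$. The parallelogram law gives
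\[
G(W(0))\le8C_1r^2+O_T(r^3).
\]
Thus $|D(W(0))|\le R$ and $C_0\E(W(0))\le R^2$, where now $R:=Cr$ with $C$ independent of $T$.

Expanding $\cN$ at $\phi$, we find for $|t|\le T$ that
\[
i\partial_tW=S'(W)+(c_++c_--1)S'(\phi)+e,\qquad\|e\|_2\le C_Tr^2 .
\]
Let $u^\alpha$ be the solution of \eqref{NLS} with data $W(0)$. Lemma \ref{lem:pert} and a continuity argument give $\|e^{-it}u^\alpha-W\|_2\le C_Tr^2$ on $[-T,T]$. Expanding $D$ at $\phi$, we obtain
\[
D(u^\alpha(\pm T))=r\Big(\alpha_\pm\frac{d(\pm2T)}{d(\pm T)}+\alpha_\mp\frac{d(0)}{d(\mp T)}\Big)+O_T(r^2).
\]
By \eqref{growth}, we can fix $T$ and then $r$ so that $R\le R_0$, $\E(u^\alpha)\le\eps$, and
\begin{equation}\label{sides}
\alpha_\pm D(u^\alpha(\pm T))>C_*R\qquad\text{whenever }|\alpha_\pm|=1 .
\end{equation}

\emph{Step 3: a topological argument.} Let $\mathcal B_\pm$ be the set of $\alpha$ such that $D(u^\alpha(t))>C_*R$ for some $t$ with $\pm t>0$. Define $\mathcal S_\pm$ in the same way by $D(u^\alpha(t))<-C_*R$. These sets are open in the square. By Proposition \ref{prop:one} and Lemma \ref{lem:exit}, in the direction $\pm$ the solution blows up for $\alpha\in\mathcal B_\pm$ and scatters for $\alpha\in\mathcal S_\pm$. In particular $\mathcal B_\pm\cap\mathcal S_\pm=\emptyset$. For the other values of $\alpha$, we have $|D|\le C_*R$ in that direction, so the solution is trapped.

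By \eqref{sides}, the side $\{\alpha_\pm=1\}$ lies in $\mathcal B_\pm$ and the side $\{\alpha_\pm=-1\}$ lies in $\mathcal S_\pm$. The four corners give the four classes without trapping. By connectedness, the four sides give the four classes with trapping in exactly one direction. Finally, by the Poincar\'e--Miranda theorem, the two functions
\[
\dist(\alpha,[-1,1]^2\setminus\mathcal B_\pm)-\dist(\alpha,[-1,1]^2\setminus\mathcal S_\pm)
\]
have a common zero. The corresponding solution is trapped in both directions. \qed

\section{Proof of the escape of solitons}

In this section $N\ge3$, $V=\C^N$, and \eqref{delta} holds.

\subsection{Almost minimizers}

The following compactness property is essentially known \cite{ACFN}. We include the proof to obtain uniformity in $\gamma$.

\begin{lemma}\label{lem:run}
For every $\delta>0$ there is $\eta>0$, independent of $\gamma$, such that $\E(f)\le\eta$ and $|D(f)|\le\eta$ imply $\|f-e^{i\vartheta}Q(\cdot-y)e_k\|_{H^1}<\delta$ for some $k$, $\vartheta$ and $y>1/\delta$.
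\end{lemma}

\begin{proof}
Let $P_Q:=\|Q\|_{L^{p+1}(\R)}^{p+1}=\|Q\|_{H^1(\R)}^2$. Testing \eqref{sob} with truncated distant translates of $Q$ gives $P_*\le P_Q$.

First let $\gamma=0$. The components of a nonzero critical point $\phi$ of $S$ are $e^{i\vartheta}Q(\cdot-y_k)$. Continuity at the vertex makes all $|y_k|$ equal, and the Kirchhoff condition gives $\sum_k\sgn y_k=0$. Hence $P(\phi)=\frac N2P_Q>P_*$.

Suppose $\limsup\E(f_n)\le0$ and $D(f_n)\to0$. Then $G(f_n)\to0$, so $S'(f_n)\to0$ and $\|f_n\|_{H^1}^2\to P_*$. Along a subsequence, $|f_{n,k}(x_n)|\gtrsim1$ for some fixed $k$ and some points $x_n$. If $x_n$ had a bounded subsequence, a weak limit of $f_n$ would be a nonzero critical point with $P\le P_*$, which is impossible. So $x_n\to\infty$. A subsequence of $f_{n,k}(\cdot+x_n)$ converges weakly in $H^1_{\rm loc}$ to a nonzero $H^1(\R)$ solution of the stationary equation, that is, to some $e^{i\vartheta}Q(\cdot-y)$. Hence $P_Q\le P_*$. So $P_*=P_Q$, and the convergence of the norms gives $\|f_n-e^{i\vartheta}Q(\cdot-x_n-y)e_k\|_{H^1}\to0$. This proves the lemma for $\gamma=0$.

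By \eqref{sob}, $P_*$ is nondecreasing in $\gamma$, so $P_*=P_Q$ for all $\gamma\ge0$. Since $S$ is also nondecreasing in $\gamma$, the general case follows.
\end{proof}

\subsection{Small solutions on a half-line}

The next lemma involves no boundary condition. Its proof uses Duhamel's formula towards the future for outgoing waves and towards the past for incoming waves, as in \cite{KTV}. Fix a smooth nondecreasing function $\psi$ with $\psi=0$ on $(-\infty,1/4]$ and $\psi=1$ on $[1/2,\infty)$.

\begin{lemma}\label{lem:ext}
Let $v\in C([0,T];H^1(0,\infty))$ solve $i\partial_tv+v''+|v|^{p-1}v=0$ for $x>0$, with $\|v(t)\|_{H^1}\le\delta$. If $\delta$ is small, independently of $T$, there is $b:[0,T]\to[0,\delta]$ such that
\[
|v(t,x)|\le\max\{b(t),C\delta\langle x\rangle^{-1/2}\},\qquad\|b\|_{L^4(0,T)}\le C\delta .
\]
\end{lemma}

\begin{proof}
Extend $v$ by zero to $x<0$, and note that $|v|\le\delta$. For a constant $A_0$ to be chosen, let
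\[
\Sigma:=\{(t,x):x>0,\ |v|>A_0\delta x^{-1/2}\},\qquad b(t):=\|(v\one_\Sigma)(t)\|_\infty .
\]
By continuity in $T$, it suffices to prove $\|b\|_4\le C\delta$ under the assumption $\|b\|_4\le1$. Write $|v|^{p-1}v=F_1+F_2$, where $F_1$ is the part supported in $\Sigma$. If $A_0^5\delta^4\le1$, then
\begin{equation}\label{hyp}
\|v\|_{L^\infty_tL^2_x}\le\delta,\qquad\|F_1\|_{L^1_tL^2_x}\le\delta,\qquad|F_2|\le\delta x^{-5/2}.
\end{equation}
Let $\Pi_\pm$ be the Fourier projection on $\{\pm\xi>0\}$, let $t_+:=T$ and $t_-:=0$, and set
\[
v_\pm(t):=\Pi_\pm\Big(e^{i(t-t_\pm)\partial_x^2}v(t_\pm)+i\int_{t_\pm}^te^{i(t-t')\partial_x^2}F_1(t')\,dt'\Big).
\]
The Strichartz estimate gives $\|v_\pm\|_{L^4_tL^\infty_x}\lesssim\delta$. We claim that the equation $i\partial_tv+v''=-F_1-F_2$ on $x>0$ and the bounds \eqref{hyp} imply
\begin{equation}\label{claim}
|v-v_+-v_-|\le C_2\delta x^{-1/2}\qquad\text{for a.e.\ }x>0,
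\end{equation}
with an absolute constant $C_2$. Taking $A_0:=2C_2$, we then have $|v|\le2|v_++v_-|$ on $\Sigma$, which proves the lemma.

The claim is invariant under the scaling $v\mapsto\lambda^{1/2}v(\lambda^2t,\lambda x)$, so we may assume $1\le x\le2$. Let $\tilde\Pi_\pm$ be the multiplier with symbol $\psi(\pm\xi)$, and let $k_\pm(\sigma,z)$ be the convolution kernel of $\tilde\Pi_\pm e^{i\sigma\partial_x^2}$. For $\pm\sigma<0$, the derivative of its phase is $z+2|\sigma||\xi|$, with $|\xi|\ge1/4$. Van der Corput's lemma gives $|k_\pm|\lesssim|\sigma|^{-1/2}$. Three integrations by parts give
\begin{equation}\label{ker}
|k_\pm|+|\partial_zk_\pm|\lesssim(z+|\sigma|)^{-3}\quad(z\ge\tfrac12),\qquad|k_\pm|\lesssim|\sigma|^{-3}\quad(|\sigma|\ge4|z|+1).
\end{equation}
In particular, $\int_{\pm\sigma<0}|k_\pm(\sigma,z)|\,d\sigma\lesssim\langle z\rangle^{1/2}$.

On $[1,2]$ we have $v=\psi v$. By Bernstein's inequality, $(1-\tilde\Pi_+-\tilde\Pi_-)(\psi v)=O(\delta)$. On the whole line,
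\[
(i\partial_t+\partial_x^2)(\psi v)=-\psi F_1-\psi F_2+2(\psi'v)'-\psi''v .
\]
We express $\tilde\Pi_\pm(\psi v)(t)$ by Duhamel's formula from $t_\pm$. The last two source terms are supported in $[1/4,1/2]$, so they contribute $O(\delta)$ by \eqref{ker}. The term $\psi F_2$ contributes at most
\[
C\delta\int_{1/4}^\infty\langle x'\rangle^{1/2}(x')^{-5/2}\,dx'\lesssim\delta .
\]
In the terms containing $\psi v(t_\pm)$ and $\psi F_1$, removing the factor $\psi$ costs $O(\delta)$, because $\|k_\pm(\sigma,\cdot)\|_{L^2(z\ge1/2)}\lesssim1$. Replacing $\tilde\Pi_\pm$ by $\Pi_\pm$ then costs $O(\delta)$ by Bernstein's inequality. What remains is $v_\pm$, and \eqref{claim} follows.
\end{proof}

\subsection{The derivatives at the vertex}

\begin{proposition}\label{prop:flux}
Let $u$ be a regular solution on $[0,T]$ with $\|u(t)\|_{H^1}\lesssim1$ and $\|u_k(t)\|_{H^1}\le\delta$ for all $k\ge2$. If $\delta$ is small, then the functions $g_k(t):=u_k'(t,0)$, $1\le k\le N$, satisfy $\|g_k\|_{L^2(0,T)}\le C$, uniformly in $T$.
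\end{proposition}

\begin{proof}
Suppose that $U\in C_t(H^1(\R)\cap H^2(\R\setminus\{0\}))\cap C^1_tL^2$ solves $i\partial_tU+U''=-F$ for $x\ne0$. Then
\begin{equation}\label{mom}
\frac d{dt}\im\int_\R\overline UU'=|U'(0+)|^2-|U'(0-)|^2-2\re\int_\R\overline FU' .
\end{equation}
Below, $\|\cdot\|$ is the norm of $L^2(0,T)$. Take $U(x)=u_1(x)$ and $U(-x)=u_2(x)$ for $x>0$. The last integral vanishes, so
\begin{equation}\label{g12}
\|g_1\|\le\|g_2\|+C .
\end{equation}

\emph{Step 1: $\|g_k-g_2\|\le C$ for $k\geq3$.} The function $w:=u_k-u_2$ vanishes at $x=0$ and solves $i\partial_tw+w''=-F$, where $F:=n(u_k)-n(u_2)$ and $n(z):=|z|^{p-1}z$. Let $b$ be the larger of the functions given by Lemma \ref{lem:ext} for $u_2$ and $u_k$. Then
\[
|F|\lesssim\big(b^4+\delta^4\langle x\rangle^{-\frac{p-1}2}\big)|w| .
\]
Fix $\frac12<s<\min\{1,\frac{p-3}4\}$. The kernel of the Dirichlet propagator on the half-line is bounded by
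\[
C|t|^{-1/2}\min\{1,xx'/|t|\}\le C\langle x\rangle^s\langle x'\rangle^s\min\{|t|^{-1/2},|t|^{-1/2-s}\},
\]
and the last factor is integrable in $t$. Young's inequality, the $TT^*$ argument and Minkowski's inequality give, for any splitting $F=F_1+F_2$,
\[
Z:=\|\langle x\rangle^{-s}w\|_{L^2_tL^\infty_x}\lesssim\|w(0)\|_2+\|F_1\|_{L^1_tL^2_x}+\|\langle x\rangle^sF_2\|_{L^2_tL^1_x}.
\]
Since $\langle x\rangle^{2s-(p-1)/2}\in L^1$, we get $Z\lesssim\delta+\delta^4Z$, and so $Z\lesssim\delta$.

We apply \eqref{mom} to $w$ extended by zero. The function
\[
\tfrac1{p+1}\big(|u_k|^{p+1}-|u_2|^{p+1}\big)-\re\big(\overline{n(u_2)}w\big)
\]
vanishes at $x=0$ and at infinity. Its derivative is $\re(\overline Fw')+\re\big(\overline{(F-dn(u_2)w)}\,u_2'\big)$, where $dn$ is the real differential. Hence
\[
\Big|\re\int\overline Fw'\Big|\lesssim\int(|u_2|+|u_k|)^{p-2}|w|^2|u_2'|\lesssim b^4+\|\langle x\rangle^{-s}w\|_\infty^2 .
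\]
In the last step we treated separately the set where $\max\{|u_2|,|u_k|\}\le b$, and on its complement we used $\langle x\rangle^{2s-(p-2)/2}\in L^2$. Integration of \eqref{mom} in time proves Step 1.

\emph{Step 2: the sign of the delta term.} Let $h(t):=u_1(t,0)$. We show that
\begin{equation}\label{hg}
2\gamma\re\int_0^T\overline hg_2\,dt\le C+\gamma^2\|h\|^2 .
\end{equation}
We may assume $\gamma>0$. Put $\nu:=\gamma/3$, $\varphi:=1+\nu x$, and
\[
J_1:=\int\varphi^{-2}|u_2'|^2,\qquad J_2:=\nu^2\int\varphi^{-4}\rho_2 .
\]
Integration by parts gives $\nu\int\varphi^{-3}\rho_2'=3J_2-\nu|h|^2$. Expanding $\int|\varphi^{-1}u_2'-\frac32\nu\varphi^{-2}u_2|^2\ge0$, we get $J_2\le\frac49J_1+\frac23\nu|h|^2$. Therefore
\[
4J_1+\int(\varphi^{-2})'\rho_2'=4J_1-6J_2+2\nu|h|^2\ge\tfrac43J_1-2\nu|h|^2 .
\]
Moreover $\|\varphi^{-1}\rho_2\|_\infty\le\|(\varphi^{-1}\rho_2)'\|_1\le\delta(2J_1^{1/2}+J_2^{1/2})$, so
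\[
\int\varphi^{-2}|u_2|^{p+1}\le\delta^2\|\varphi^{-1}\rho_2\|_\infty^2\lesssim\delta^4(J_1+\nu|h|^2).
\]
Thus \eqref{virk} with $a=\int_0^x\varphi^{-2}\le3/\gamma$ gives $\frac d{dt}\int aj_2\ge2\re(\overline hg_2)-\gamma|h|^2$. This implies \eqref{hg}.

\emph{Step 3: conclusion.} The vertex condition reads $\sum_kg_k=N\gamma h$. By Step 1 and \eqref{g12},
\[
\|N\gamma h-(N-1)g_2\|\le\|g_1\|+C\le\|g_2\|+C .
\]
By \eqref{hg}, the square of the left side is at least $(N-1)^2\|g_2\|^2-C$. Since $N-1\geq2$, $\|g_2\|$ is bounded, and hence so are all the $\|g_k\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

A ground state would satisfy $\E=D=0$, and so the conclusion of Lemma \ref{lem:run} for every $\delta$. No fixed element of $H^1$ does so. Thus (i) follows from Theorem \ref{thm:A}.

Let $\delta$ be small, and let $\eps$ be small depending on $\delta$. Lemma \ref{lem:run} applies to $u(t)$ whenever \eqref{trap} holds. The neighborhoods which it describes for different edges are open and disjoint. So the edge is constant on any time interval on which \eqref{trap} holds. By Theorem \ref{thm:B}, the two edges coincide for a solution trapped in both directions. Permuting the edges in the nine examples of that theorem gives $4+4N+N$ combinations. This proves (iii).

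It remains to show that $y(t)\to\infty$. We may assume that the edge is the first one, and that \eqref{trap} holds for all $t\ge0$. Let $W:=u_1-u_2$, extended by zero to $x<0$; it is bounded in $H^1(\R)$. Approximate $u$ by regular solutions on bounded time intervals, apply Proposition \ref{prop:flux}, and take weak limits. We obtain
\begin{equation}\label{W}
i\partial_tW+W''=F+g(t)\delta_0\quad(t>0),\qquad|F|\le C|W|,\quad g\in L^2(0,\infty).
\end{equation}

We use the following Carleman estimate. Let $Z\in L^2(\R;H^1(\R))$ have compact support in $x$, and let $(i\partial_t+\partial_x^2)Z=F_0+g_0(t)\delta_0$ with $F_0\in L^2(\R^2)$ and $g_0\in L^2(\R)$. Then, for $\lambda>0$,
\begin{equation}\label{carl}
\sup_xe^{-\lambda x}\|Z(\cdot,x)\|_{L^2_t}\le\frac1\lambda\Big(\|g_0\|_2+\int e^{-\lambda x}\|F_0(\cdot,x)\|_{L^2_t}\,dx\Big).
\end{equation}
To prove it, take the Fourier transform in $t$ and conjugate by $e^{-\lambda x}$. The operator becomes $(\partial_x+\lambda-\kappa)(\partial_x+\lambda+\kappa)$, where $\kappa^2$ is the dual variable and $\re\kappa\geq0$. The first factor has a fundamental solution bounded by $1$. The second has one with $L^1$ norm at most $1/\lambda$. So their product has a fundamental solution bounded by $1/\lambda$. Minkowski's inequality and Plancherel's theorem now give \eqref{carl}.

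Fix $\ell>1$. For $T\geq1$, apply \eqref{carl} to
\[
Z:=\zeta_T(t)\big(1-\psi(x-\ell-1)\big)W,\qquad\zeta_T(t):=\psi(t)\sech(t-T).
\]
By \eqref{W}, $g_0=\zeta_Tg$, and $F_0$ is a sum of three terms supported in $0\le x\le\ell+2$. The first is bounded by $C|Z|$. The second contains $\psi'(t)$ and is $O(e^{-T})$ in $L^2(\R^2)$. The third is supported in $x\ge\ell+1$ and is $O(1)$ in $L^2(\R^2)$. For $\lambda\ge2C(\ell+2)$ the first term is absorbed in the left side, and we get
\[
\sup_{0\le x\le\ell}\|\zeta_TW(\cdot,x)\|_{L^2_t}\le C_\ell\,e^{\lambda\ell}\big(\|\zeta_Tg\|_2+e^{-T}\big)+C_\ell\,e^{-\lambda}.
\]
Let $T\to\infty$ and then $\lambda\to\infty$. This shows that
\begin{equation}\label{locdec}
\lim_{T\to\infty}\int_T^{T+1}\|u_1(t)-u_2(t)\|_{L^2(0,\ell)}^2\,dt=0 .
\end{equation}

On the other hand, suppose that $y(T)\le\ell-1$. By \eqref{short}, for $T\le t\le T+1$,
\[
\|u_1(t)-u_2(t)\|_{L^2(0,\ell)}\ge\|Q\|_{L^2(0,1)}-2\delta-C\sqrt\eps\ge\tfrac12\|Q\|_{L^2(0,1)} .
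\]
By \eqref{locdec}, this is impossible for large $T$. Since $\ell$ was arbitrary, $y(T)\to\infty$. \qed

\end{document}
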